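\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Eul}{\widehat{\chi}}
\newcommand{\chiTrunc}{\chi^{\mathrm{trunc}}}
\newcommand{\HFp}{HF^+}
\newcommand{\HFinf}{HF^\infty}
\newcommand{\HFred}{HF^+_{\mathrm{red}}}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\spinct}{\mathfrak t}
\newcommand{\spinca}{\mathfrak a}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title[A short proof of the surgery formula]{A short proof of the surgery
formula for the renormalized Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Floer homology, surgery, Dedekind sums}

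\begin{abstract}
We give a short proof of Rustamov's surgery formula for the renormalized
Euler characteristic of Heegaard Floer homology. After a shift of grading in
each $\SpinC$ summand, the surgery triangle stays exact when it is truncated.
Taking Euler characteristics gives the formula, with its constant term in
closed form.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer theory \cite{HolDisk}, \cite{HolDiskFour} assigns a
$\Q$-graded group $\HFp(Y,\spinct)$ to a rational homology three-sphere $Y$
with a $\SpinC$ structure $\spinct$. This group has infinite rank, but it has
a renormalized Euler characteristic $\Eul(Y,\spinct)$. Ozsv\'ath and Szab\'o
identified $\Eul$ with Casson's invariant for integral homology spheres
\cite{AbsGraded}. Rustamov \cite{Rustamov} proved a surgery formula for $\Eul$
in general, and deduced from it, using Nicolaescu's work \cite{Nicola}, that
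$\Eul$ is the Seiberg-Witten invariant.

The difficulty in proving such a formula is that the maps in the surgery
triangle are not homogeneous, so cutting the groups off at a large degree can
destroy exactness. Rustamov, extending an argument of \cite{unk}, measures
this failure. He chooses cutoffs by means of the $\rho$ invariant, studies the
homology of the truncated sequence through a diagram with three rows, and
argues that this homology and several rounding errors are universal. The last
step rests on a lemma, stated without proof, about Chern classes on a
cobordism with many handles. The constant in the formula is left undetermined,
so the comparison with the Casson-Walker invariant needs further calculations
with lens spaces and Seifert manifolds.

In this paper we arrange that exactness does not fail. We shift the grading of
each $\SpinC$ summand of the two outer groups of the triangle by the largest
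degree of a cobordism map joining it to the middle group. Then every high
truncation is exact, and averaging over the cutoff removes the rounding. Only
single two-handles and pairs of them occur. The constant is read off from the
shifts, so no model calculations are needed.

We keep the exact triangle and the induction on slopes from \cite{unk} and
\cite{Rustamov}. An exact truncation for $+1$ surgery in an integral homology
sphere appears in \cite[Theorem 3.5]{AbsGraded}, and our argument extends that
idea to all slopes and all rationally null-homologous knots. Extensions with
maximal $c_1^2$, and the class of square $-1$ used below, also appear in
\cite[Section 2]{unk}. The link between correction terms and Dedekind sums is
known for lens spaces, see \cite{Rasmussen}.

Section 2 recalls the definitions and the standard facts that we use. The
formula is stated and applied in Section 3, and proved in Section 4.

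\section{Preliminaries}

\noindent{\bf Correction terms and Euler characteristics}\quad
Floer homology is taken over $\F=\Z/2\Z$. A \emph{tower} is a copy of
$\F[U,U^{-1}]$, where $U$ has degree $-2$. Let $M$ be a closed oriented
three-manifold with $b_1(M)\le1$. We recall the following from
\cite{HolDiskTwo} and \cite{AbsGraded}. The group $\HFp(M,\spinct)$ has a
$\Z/2\Z$ grading, which we call \emph{parity} and use to define $\chi$. The sum
of these groups over all non-torsion $\spinct$ is finite-dimensional. For
torsion $\spinct$ there is also a $\Q$ grading, in which the even elements lie
in one coset of $2\Z$ and the odd elements in its translate by $1$. Each
$\HFp_{\le n}(M,\spinct)$ is finite-dimensional, and the natural map
$\pi\colon\HFinf(M,\spinct)\to\HFp(M,\spinct)$ is an isomorphism in high
degrees. If $b_1=0$, then $\HFinf(M,\spinct)$ is one even tower. If $b_1=1$, it
is the sum of an even and an odd tower, the even one being the image of the
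action of $H_1(M)$. Let $d(M,\spinct)$ be the lowest degree in the image of
the even tower under $\pi$.

When $b_1=0$, put $\HFred=\HFp/\mathrm{Im}\,\pi$ and
$$\Eul(M,\spinct)=\chi(\HFred(M,\spinct))-\tfrac12 d(M,\spinct).$$
For large real $n$ we have
$\chi(\HFp_{\le n})=\chi(\HFred)+\lfloor (n-d(M,\spinct))/2\rfloor+1$. Since
$\int_{x-1}^x\lfloor u\rfloor\,du=x-1$, it follows that for large real $N$
\begin{equation}\label{eq:average}
\frac12\int_{N-2}^{N}\chi\big(\HFp_{\le n}(M,\spinct)\big)\,dn
=\Eul(M,\spinct)+\frac N2 .
\end{equation}

When $b_1=1$, put $\chiTrunc(M,\spinct)=\chi(\HFp(M,\spinct))$ if $\spinct$ is
not torsion. If $\spinct$ is torsion, $\chiTrunc(M,\spinct)$ is the common
value of $\chi(\HFp_{\le d(M,\spinct)+2k+1}(M,\spinct))$ for large integers $k$.

These are the same numbers as those defined over $\Z$ in \cite{Rustamov}.
Indeed, the integral groups are free in high degrees. By universal
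coefficients, the Euler characteristics of high truncations and of non-torsion
summands are therefore the same over $\Z$ and over $\F$, and they determine
$\Eul$ by \eqref{eq:average}.

\runin{Surgery}
Our notation is that of \cite{Theta} and \cite{Rustamov}. Let $X$ be an
oriented rational homology $S^1\times D^2$. The kernel of
$H_1(\partial X)\to H_1(X)$ is generated by $d\ell$, where $\ell$ is primitive
and $d=d(X)>0$. Choose $m$ with $m\cdot\ell=1$, the torus being oriented as the
boundary of the filling solid torus. For a primitive class $u=pm+q\ell$, write
$p_u=u\cdot\ell=p$, and let $Y_u=Y_{p/q}$ be the Dehn filling in which $u$
bounds a meridian disk $D_u$. Put $Y=Y_m$ and $Y_0=Y_\ell$. Then $b_1(Y_0)=1$,
and the other fillings are rational homology spheres.

Fix $\spinca\in\SpinC(X)$; it extends over every filling. For a manifold
$Z\supset X$, let $\SpinC(Z;\spinca)$ be the set of $\SpinC$ structures that
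restrict to $\spinca$. Evaluating $\frac12c_1$ on a generator of $H_2(Y_0)$
maps $\SpinC(Y_0;\spinca)$ bijectively onto a coset $y+d\Z$ with $0\le y<d$.
The number $y$ is the \emph{level} of $\spinca$. The other generator gives
$-y$ modulo $d$, and this choice will not matter. Thus $\SpinC(Y_0;\spinca)$
has one torsion element if $y=0$, and none otherwise.

\runin{Cobordism maps}
If $v\cdot u=1$, attaching a two-handle to $Y_u$ along the core of the solid
torus, with framing $v$, gives a cobordism $W=W_{uv}$ from $Y_u$ to $Y_v$. We
have
\begin{equation}\label{eq:ell}
\ell=p_v\,u-p_u\,v .
\end{equation}
For $p_u\ne0$ the framing therefore has self-linking $-p_v/p_u$. So $W$ is
negative definite if $p_up_v>0$, and positive definite if $p_up_v<0$. As $W$
contains $X\times[0,1]$, the map $F_W=\sum_\spinc F_{W,\spinc}$ carries
$$H(u)=\bigoplus_{\spinct\in\SpinC(Y_u;\spinca)}\HFp(Y_u,\spinct)$$
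into $H(v)$. We use three standard properties of these $U$-equivariant maps.

\begin{itemize}
\item[(F1)] If $\gamma\cdot\alpha=1$ and $\beta=\alpha+\gamma$, the maps
$f,g,h$ induced by $W_{\alpha\beta}$, $W_{\beta\gamma}$, $W_{\gamma,-\alpha}$
form an exact triangle
$$H(\alpha)\xrightarrow{\ f\ }H(\beta)\xrightarrow{\ g\ }H(\gamma)
\xrightarrow{\ h\ }H(\alpha).$$
This is the summand over $\spinca$ of \cite[Theorem 9.12]{HolDiskTwo}, in the
form given in \cite[Section 2]{unk} and \cite{Lectures}.

\item[(F2)] If $\spinc$ is torsion on both ends, $F_{W,\spinc}$ has degree
$(c_1(\spinc)^2-2-3\sigma(W))/4$. The map $F_W$ preserves parity if $W$ is
negative definite or ends at $Y_0$. It reverses parity if $W$ is positive
definite or starts at $Y_0$. See \cite[Sections 7 and 8]{HolDiskFour},
\cite[Section 10.4]{HolDiskTwo} and \cite[Section 2]{unk}.

\item[(F3)] Let $\spinc$ be torsion on both ends. If $W$ is negative definite,
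$F_{W,\spinc}$ is an isomorphism in high degrees. If $W$ ends at $Y_0$, then in
high degrees it is an isomorphism onto the even tower. If $W$ starts at $Y_0$,
then in high degrees it restricts to an isomorphism on the odd tower. See
\cite[Section 9]{AbsGraded}.
\end{itemize}

\section{Surgery formula and its applications}

Let $s(q,p)$ denote the Dedekind sum. The main theorem of \cite{Rustamov}
asserts the following formula for some rational constant $\epsilon(p,q,d,y)$.

\begin{theorem}\label{main}
Let $X$ be an oriented rational homology $S^1\times D^2$ with $d(X)=d$, let
$m,\ell$ be as above, and let $\spinca\in\SpinC(X)$ have level $y$. For every
nonzero slope $p/q$, written with $p,q$ coprime and $p>0$,
\begin{align*}
\sum_{\spinct\in\SpinC(Y_{p/q};\spinca)}\Eul(Y_{p/q},\spinct)
={}&p\sum_{\spinct\in\SpinC(Y;\spinca)}\Eul(Y,\spinct)\\
&-q\sum_{\spinct\in\SpinC(Y_0;\spinca)}\chiTrunc(Y_0,\spinct)
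+\epsilon(p,q,d,y),
\end{align*}
where
$$\epsilon(p,q,d,y)=\frac{q\,y(d-y)}{2d}-\frac{p\,d\,s(q,p)}{2}.$$
\end{theorem}

The condition $p>0$ excludes no filling, since $Y_u=Y_{-u}$. The statement in
\cite{Rustamov} reads $p\neq0$, but the proof there also takes $p>0$. This
normalization is necessary: the formula for $(p,q)=(-1,0)$ would make $\Eul$
constant on integral homology spheres.

Let $\lambda$ be the Casson-Walker invariant, normalized to equal $-1$ on the
boundary of the negative definite $E_8$ plumbing. Since $\epsilon$ is now
known, the first application in \cite{Rustamov} becomes a direct comparison.

\begin{cor}\label{cor:CW}
Every rational homology three-sphere $M$ satisfies
$$\sum_{\spinct\in\SpinC(M)}\Eul(M,\spinct)=|H_1(M)|\,\lambda(M).$$
\end{cor}

\begin{proof}
Call the left side $\Lambda(M)$. Let $\Delta$ be the symmetrized Alexander
polynomial of $Y_0$, with $\Delta(1)=|\Tors H_1(Y_0)|$. The function
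$-\chiTrunc(Y_0,\cdot)$ is Turaev's torsion \cite{HolDiskTwo}, and its values
add up to $\frac12\Delta''(1)$, see \cite[Section 2]{Nicola}. There are
$|\Tors H_1(X)|$ choices of $\spinca$, equally distributed among the levels,
and $\sum_y y(d-y)=d(d^2-1)/6$. Summing Theorem~\ref{main} over $\spinca$ gives
$$\Lambda(Y_{p/q})=p\Lambda(Y)+\frac q2\Delta''(1)
+|\Tors H_1(X)|\left(\frac{q(d^2-1)}{12d}-\frac{pd\,s(q,p)}2\right).$$
This is Walker's surgery formula \cite{Walker} for $|H_1|\lambda$, in the form
given in \cite[Section 3.3]{Nicola}. (The denominator $24d$ printed in
\cite{Rustamov} goes with the Alexander polynomial of $X$ in place of that of
$Y_0$.) Both invariants vanish on $S^3$, and every rational homology sphere is
reached from $S^3$ by a sequence of such surgeries.
\end{proof}

The identification of $\Eul$ with the normalized Turaev torsion and the
Seiberg-Witten invariant follows from Theorem~\ref{main} and
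Corollary~\ref{cor:CW} as in \cite[Section 3]{Rustamov}; we leave that
deduction unchanged. It provides a check on our constant. For
$\zeta^d=1\ne\zeta$ we have $\sum_y\zeta^y\,y(d-y)/(2d)=\zeta/(1-\zeta)^2$,
which is the correction appearing in the surgery formula for the torsion in
\cite[Section 3.3]{Nicola}.

\section{Proof of the surgery formula}

We start with a version of a familiar fact about filtered complexes. Consider
$\Q$-graded vector spaces $V$ such that each $V_{\le n}$ is finite-dimensional
and $V$ agrees in high degrees with a finite sum of towers. Call a
$U$-equivariant map $f\colon V\to V'$ \emph{filtered} if
$f(V_{\le n})\subset V'_{\le n}$ for all large $n$. Any map with
finite-dimensional image is filtered. The \emph{leading part} $\bar f$ is the
component of $f$ that preserves degree, considered in high degrees. Its
\emph{rank} is the number of towers in its image.

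\begin{lemma}\label{truncate}
Let $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A$ be an exact triangle of
filtered maps, with $t$ towers in all. If the ranks of $\bar f,\bar g,\bar h$
have sum $r\ge t/2$, then $A_{\le n},B_{\le n},C_{\le n}$ form an exact
triangle for all large real $n$.
\end{lemma}

\begin{proof}
The leading parts form a complex whose homology consists of $t-2r$ towers.
Hence $t=2r$, and this complex is exact in high degrees. Let $n$ be large and
let $x\in B_{\le n}$ satisfy $g(x)=0$. Write $x=f(z)$ with $z\in A_{\le k}$ and
$k\ge n$ as small as possible. If $k>n$, the degree $k$ component of $z$ is
killed by $\bar f$, so it equals $\bar h(w)$ for some $w$ of degree $k$. Then
$z-h(w)$ is a preimage of $x$ of lower degree, a contradiction. So
$x\in f(A_{\le n})$. The same argument applies at $A$ and $C$.
\end{proof}

Next we describe the $\SpinC$ structures on $W=W_{uv}$. Since $H_2(X)=0$, a
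combination of meridian disks whose boundary is null-homologous in $X$
determines an absolute homology class. By \eqref{eq:ell} we may thus define
$$\Sigma_{uv}=d\,(p_vD_u-p_uD_v)\in H_2(W),\qquad
\kappa(\spinc)=\frac{\langle c_1(\spinc),\Sigma_{uv}\rangle}{2d}.$$

\begin{lemma}\label{spinc}
The group $G=H_1(\partial X)/\Z d\ell$ acts freely and transitively on
$\SpinC(W;\spinca)$, and $\kappa(\spinc+x)=\kappa(\spinc)+x\cdot\ell$.
Restriction identifies $\SpinC(Y_u;\spinca)$ with the set of orbits of $u$, and
$\SpinC(Y_v;\spinca)$ with the set of orbits of $v$. If $p_u,p_v>0$, then
\begin{equation}\label{eq:degree}
\Sigma_{uv}^2=-d^2p_up_v\qquad\text{and}\qquad
\deg F_{W,\spinc}=\frac14-\frac{\kappa(\spinc)^2}{p_up_v}.
\end{equation}
\end{lemma}

In particular, the values of $\kappa$ form a coset of $\Z$, each value is taken
$d$ times, and $H(u)$ has $dp_u$ towers when $p_u>0$.

\begin{proof}
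Up to homotopy $W=Y_u\cup D_v$, so $H_1(W,X)=0$ and $D_u,D_v$ is a basis of
$H_2(W,X)$. Identify $H^2(W,X)$ with $H_1(\partial X)$ by letting $x$ take the
values $x\cdot u$ and $x\cdot v$ on this basis. By Poincar\'e duality the image
of $H^1(X)$ is $\Z d\ell$, so the kernel of $H^2(W)\to H^2(X)$ is $G$. The
restriction $H^2(W,X)\to H^2(Y_u,X)\cong\Z$ is $x\mapsto x\cdot u$, which is
onto with kernel $\Z u$; likewise for $v$. The rule for $\kappa$ follows from
$c_1(\spinc+x)=c_1(\spinc)+2x$ and
$\langle x,\Sigma_{uv}\rangle=d\,x\cdot\ell$.

The disks $D_v$ and $D_u$ represent the core and cocore of the handle in
$H_2(W,Y_u)$ and $H_2(W,Y_v)$. These meet once, so
$\Sigma_{uv}^2=\pm d^2p_up_v$. For $p_u,p_v>0$ the sign is negative, since $W$
is negative definite. Hence $c_1(\spinc)^2=-4\kappa(\spinc)^2/(p_up_v)$, and
(F2) gives the degree.
\end{proof}

For primitive $u$ with $p_u>0$, and for $u=\ell$, put
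$$\Phi(u)=\sum_{\spinct\in\SpinC(Y_u;\spinca)}\Eul(Y_u,\spinct),\qquad
\Phi(\ell)=-\sum_{\spinct\in\SpinC(Y_0;\spinca)}\chiTrunc(Y_0,\spinct).$$

\begin{lemma}\label{three}
Let $\gamma\cdot\alpha=1$ and $\beta=\alpha+\gamma$, and write $a,b,c$ for
$p_\alpha,p_\beta,p_\gamma$. If $a\ge0$ and $c>0$, then
$$\Phi(\beta)-\Phi(\alpha)-\Phi(\gamma)=
\begin{cases}
d(c-a)/12&\text{if }a>0,\\
y(d-y)/(2d)&\text{if }a=0.
\end{cases}$$
\end{lemma}

\begin{proof}
Note that $b=a+c$, and that $a=0$ forces $\alpha=\ell$ and $b=c=1$. We regrade
the triangle (F1), check the hypothesis of Lemma~\ref{truncate}, and add up the
shifts.

\smallskip\noindent\emph{Step 1: the shifts.}
For $\spinct\in\SpinC(Y_\gamma;\spinca)$, let $\delta(\spinct)$ be the largest
degree of $F_{W_{\beta\gamma},\spinc}$ among the extensions $\spinc$ of
$\spinct$. On these extensions $\kappa$ moves in steps of $c$. By
\eqref{eq:degree}, the maximum is attained exactly by those with
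$|\kappa|\le c/2$, which we call \emph{extremal}. Let $C$ be $H(\gamma)$ with
the degrees in each summand lowered by $\delta(\spinct)$. Let $B=H(\beta)$,
with its grading unchanged.

If $a>0$, define $\delta(\spinct)$ for $\spinct\in\SpinC(Y_\alpha;\spinca)$ in
the same way, using $W_{\alpha\beta}$. Here the extremal structures are those
with $|\kappa|\le a/2$. Let $A$ be $H(\alpha)$ with the degrees in each summand
raised by $\delta(\spinct)$.

If $a=0$, let $A$ be $H(\ell)$ with the non-torsion summands placed in degree
$0$. In the torsion summand, if there is one, raise the even part by $\frac12$
and lower the odd part by $\frac12$. This merges the old degrees
$d(Y_0,\spinct)+2k$ and $d(Y_0,\spinct)+2k+1$, so
\begin{equation}\label{eq:zero}
\chi(A_{\le n})=-\Phi(\ell)\qquad\text{for all large }n.
\end{equation}

Parities are never changed. By construction $g$ is filtered, and $\bar g$ is
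the sum of the maps of the extremal structures. By (F3), each of these carries
one tower isomorphically onto another. The same holds for $f$ when $a>0$.

\smallskip\noindent\emph{Step 2: the ranks.}
Suppose $a>0$, so there are $2db$ towers in all. On $W_{\alpha\beta}$ or
$W_{\beta\gamma}$, two distinct structures with the same restriction to
$Y_\beta$ have values of $\kappa$ at least $b$ apart. Since $a,c<b$, they
cannot both be extremal. So the matrix of $\bar f$ with respect to the towers
has a nonzero entry in every column and at most one in each row. Thus $\bar f$
is injective, of rank $da$. With rows and columns exchanged, the same argument
shows that $\bar g$ has rank $dc$. Finally, $\mathrm{Im}\,h=\ker f$ is
finite-dimensional because $\bar f$ is injective, so $h$ is filtered.

Suppose $a=0$. Then $\Sigma_{\alpha\beta}=dD_\ell$ generates $H_2(Y_0)$, so
$\kappa\equiv\pm y/d\pmod\Z$ on $W_{\alpha\beta}$. To pass to
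$W_{\beta\gamma}$ we use a congruence that holds for all $a\ge0$. In
$W_{\alpha\beta}\cup W_{\beta\gamma}$, the class $E=D_\alpha-D_\beta+D_\gamma$
satisfies
$$db\,E=\Sigma_{\alpha\beta}-\Sigma_{\beta\gamma}.$$
The two classes on the right are orthogonal, with squares $-d^2ab$ and
$-d^2bc$. So $E^2=-1$, and $\langle c_1,E\rangle$ is odd for any extension of
$\spinca$ over the union. Evaluating $c_1$ on both sides gives
\begin{equation}\label{eq:coset}
\kappa|_{W_{\beta\gamma}}\equiv\kappa|_{W_{\alpha\beta}}+\frac b2\pmod\Z .
\end{equation}
For $a=0$ we obtain $\kappa\equiv\frac12\pm y/d$ on $W_{\beta\gamma}$, and
there are two cases.

If $y\ne0$, then $A$ is finite-dimensional, so $f$ and $h$ are filtered and
there are $2d$ towers. The extremal structures on $W_{\beta\gamma}$ all have
the same $\kappa$, so $\bar g$ has rank $d$ as before.

If $y=0$, there are $2d+2$ towers. The extremal structures on
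$W_{\beta\gamma}$ are $\spinc+j\ell$ and $\spinc+\beta+j\ell$, where
$\kappa(\spinc)=-\frac12$ and $j\in\Z/d\Z$. In particular $\delta=0$. Number
the towers of $B$ and $C$ by the restrictions of $\spinc+j\ell$. Since
$\beta=\gamma+\ell$, the map $\bar g$ has the form $e_j\mapsto e'_j+e'_{j+1}$,
which has rank $d-1$. By (F2), the components of $f$ and $h$ involving the
torsion summand of $A$ had degree $-\frac12$ before the shift. So $f$ and $h$
are filtered, and the isomorphisms of (F3) now have degree $0$. On either
cobordism, the extensions of the torsion structure form an orbit of $\ell$, and
so have distinct restrictions to the other end. These isomorphisms therefore
cannot cancel, and $\bar f$ and $\bar h$ have rank at least $1$ each.

In every case Lemma~\ref{truncate} applies.

\smallskip\noindent\emph{Step 3: Euler characteristics.}
By (F2) exactly one map reverses parity, namely $h$ if $a>0$ and $f$ if $a=0$.
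Hence for all large $n$
$$\chi(B_{\le n})=\chi(C_{\le n})\pm\chi(A_{\le n}),$$
with the minus sign when $a=0$. Average over $n\in[N-2,N]$, using
\eqref{eq:average} and \eqref{eq:zero}. The terms in $N$ cancel because
$db=da+dc$. What remains is
\begin{equation}\label{eq:defect}
\Phi(\beta)-\Phi(\alpha)-\Phi(\gamma)=\tfrac12(S_\gamma-S_\alpha),
\end{equation}
where $S_u$ is the sum of $\delta$ over $\SpinC(Y_u;\spinca)$, and $S_\ell=0$.

Each structure on $Y_\gamma$ has exactly one extension with
$-c/2<\kappa\le c/2$. This interval contains $c$ values of $\kappa$, spaced one
apart and each taken $d$ times. Their mean $\mu$ lies in $(-\frac12,\frac12]$,
and their variance is $(c^2-1)/12$. So \eqref{eq:degree} gives
$$S_\gamma=\frac{dc}4-\frac db\left(\mu^2+\frac{c^2-1}{12}\right).$$
If $a=0$, then $|\mu|=|\frac12-\frac yd|$ and $S_\gamma=y(d-y)/d$. If $a>0$,
the same formula with $a$ in place of $c$ gives $S_\alpha$. The mean is the
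same, because by \eqref{eq:coset} the two means differ modulo $\Z$ by
$\frac b2+\frac{c-1}2-\frac{a-1}2=c$, an integer. Therefore
$$S_\gamma-S_\alpha=\frac{d(c-a)}4-\frac{d(c^2-a^2)}{12b}=\frac{d(c-a)}6 .$$
Substituting into \eqref{eq:defect} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $u=pm+q\ell$ put $e(u)=\Phi(u)-p\,\Phi(m)-q\,\Phi(\ell)$. We show that
$e(u)=\epsilon(p,q,d,y)$ by induction on $p$. The case $a=0$ of
Lemma~\ref{three}, applied to each $\gamma=m+q\ell$, gives
$e(m+q\ell)=q\,y(d-y)/(2d)$ for all $q\in\Z$. As $s(q,1)=0$, this settles
$p=1$.

Let $\beta=pm+q\ell$ with $p>1$. Choose $\alpha$ with $\beta\cdot\alpha=1$.
Since $p_\alpha$ is prime to $p$, we can add a multiple of $\beta$ to arrange
$0<p_\alpha<p$. With $\gamma=\beta-\alpha$, Lemma~\ref{three} gives
$$e(\beta)=e(\alpha)+e(\gamma)+\frac{d(c-a)}{12},\qquad 0<a,c<p .$$
This already shows that $e(\beta)$ is a rational number depending only on
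$p,q,d,y$.

It remains to check that the closed form obeys the same recursion. Its first
term is linear in $q$. For the second, write $s_u=s(q,p)$ when $u=pm+q\ell$.
Recall that $s(q,p)$ is odd in $q$, depends only on $q$ modulo $p$, and is
unchanged when $q$ is inverted modulo $p$. If $v\cdot u=1$ and $p_u,p_v>0$,
these properties and Dedekind reciprocity \cite{RG} give
$$s_u-s_v=s(p_v,p_u)+s(p_u,p_v)=\frac{p_u^2+p_v^2+1}{12p_up_v}-\frac14 .$$
Hence
$$a\,s_\alpha+c\,s_\gamma-b\,s_\beta
=a(s_\alpha-s_\beta)-c(s_\beta-s_\gamma)
=\frac{a^2-c^2}{12b}-\frac{a-c}4=\frac{c-a}6 .$$
Multiplying by $d/2$ gives the required recursion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Nicola} L.~I. Nicolaescu, \emph{Seiberg-Witten invariants of rational
homology 3-spheres}, Commun. Contemp. Math. \textbf{6} (2004), 833--866.
Section numbers refer to arXiv:math/0103020.

\bibitem{Theta} P. Ozsv\'ath and Z. Szab\'o, \emph{The theta divisor and the
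Casson-Walker invariant}, arXiv:math/0006194.

\bibitem{AbsGraded} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer
homologies and intersection forms for four-manifolds with boundary}, Adv.
Math. \textbf{173} (2003), 179--261.

\bibitem{HolDisk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159}
(2004), 1027--1158.

\bibitem{HolDiskTwo} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
three-manifold invariants: properties and applications}, Ann. of Math.
\textbf{159} (2004), 1159--1245.

\bibitem{unk} P. Ozsv\'ath and Z. Szab\'o, \emph{Knots with unknotting number
one and Heegaard Floer homology}, Topology \textbf{44} (2005), 705--745.

\bibitem{HolDiskFour} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles
and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006),
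326--400.

\bibitem{Lectures} P. Ozsv\'ath and Z. Szab\'o, \emph{Lectures on Heegaard
Floer homology}, in Floer homology, gauge theory, and low-dimensional
topology, Clay Math. Proc. \textbf{5}, Amer. Math. Soc., 2006, 29--70.

\bibitem{RG} H. Rademacher and E. Grosswald, \emph{Dedekind sums}, Carus
Mathematical Monographs \textbf{16}, Math. Assoc. of America, 1972.

\bibitem{Rasmussen} J. Rasmussen, \emph{Lens space surgeries and a conjecture
of Goda and Teragaito}, Geom. Topol. \textbf{8} (2004), 1013--1031.

\bibitem{Rustamov} R. Rustamov, \emph{Surgery formula for the renormalized
Euler characteristic of Heegaard Floer homology}, arXiv:math/0409294.

\bibitem{Walker} K. Walker, \emph{An extension of Casson's invariant}, Annals
of Mathematics Studies \textbf{126}, Princeton University Press, 1992.

\end{thebibliography}
\end{document}
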